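# Self-shrinking solutions of Hessian quotient flows without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Wang proved that entire strictly convex solutions of $\log(\sigma_k/\sigma_l)(D^2u)=\frac12x\cdot Du-u$ are quadratic. For $k-l\le2$ we prove this for every admissible solution, in every dimension, with no convexity, properness or growth assumption. For arbitrary $k$ and $l$ we replace convexity by a weak one-sided bound at infinity. We also remove the properness assumption from a theorem of Pan and Wang for the real operator $-\sigma_{k-2}/\sigma_k$.

## 1. Introduction

Fix $0\le l<k\le n$. Let $\sigma_j(A)$ be the $j$-th elementary symmetric function of the eigenvalues of a symmetric $n\times n$ matrix $A$, and put
$$\Gamma=\{A:\sigma_1(A)>0,\dots,\sigma_k(A)>0\}.$$
A smooth function $u$ is *admissible* if $D^2u\in\Gamma$ everywhere. This is the natural ellipticity class for the equation
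$$\log\frac{\sigma_k}{\sigma_l}(D^2u)=\frac12x\cdot Du-u\qquad\text{on }\mathbb R^n,\tag{1.1}$$
which describes self-shrinking solutions of $v_t=\log(\sigma_k/\sigma_l)(D^2v)$. Each $A\in\Gamma$ gives a solution $\frac12x^TAx-\log(\sigma_k/\sigma_l)(A)$. When $k<n$, many of these are not convex.

**Previous results.** For $(k,l)=(n,0)$, Chau–Chen–Yuan [1] and Huang–Wang [6] proved that convex solutions are quadratic under a lower bound on the Hessian. Ding–Xin [4] removed that bound. W. Wang [14] proved that strictly convex solutions of (1.1) are quadratic for all $(k,l)$. He also settled the case $(k,l)=(1,0)$ without convexity [15]. To my knowledge, [14] is still the best result on (1.1) for $2\le k<n$.

Recently Pan and Wang [10] studied the equation with $-\sigma_l/\sigma_k$ in place of the logarithm, for real and complex Hessians. They proved rigidity of all admissible solutions when $k-l=1$, and of proper admissible solutions when $k-l\ge2$. Their proofs use that the operator is bounded above, which fails for (1.1).

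**New results.**

**Theorem 1.** *If $k-l\in\{1,2\}$, then every admissible solution of (1.1) is a quadratic polynomial.*

**Theorem 2.** *Let $0\le l<k\le n$ be arbitrary, and let $u$ be an admissible solution of (1.1). Suppose there is a polynomial $w$ of degree at most two, with $D^2w\in\overline\Gamma$, such that*
$$\frac{u(x)-w(x)}{\log|x|}\to+\infty\qquad\text{as }|x|\to\infty.\tag{1.2}$$
*Then $u$ is a quadratic polynomial.*

**Theorem 3.** *For $2\le k\le n$, every admissible solution of $-\frac{\sigma_{k-2}}{\sigma_k}(D^2u)=\frac12x\cdot Du-u$ on $\mathbb R^n$ is a quadratic polynomial.*

Theorem 1 includes the operator $\log\sigma_2$ in all dimensions. The analogous statement for the stationary equation is false: Warren [16] found nonpolynomial entire admissible solutions of $\sigma_2=1$. Stationary rigidity for $k-l\le2$ is known under semiconvexity [11].

Theorem 2 contains the main theorem of [14]. Indeed, if $u$ is strictly convex and $w$ is its tangent plane at $0$, then $u-w\ge c|x|$ for $|x|\ge1$. Condition (1.2) is also necessary, since every quadratic solution, convex or not, satisfies it with $w=u-\varepsilon|x|^2$.

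Theorems 1 and 2 together classify all admissible solutions of (1.1) for $n\le3$. I do not know whether (1.2) can be dropped when $k-l\ge3$ and $k<n$.

**Method.** As in [1, 14], the goal is to show that the phase $\phi=\frac12x\cdot Du-u$ attains its supremum. We first prove that $|Du|$ grows at most linearly, by a parabolic variant of the gradient estimates in [3, 13].

For $k-l\le2$, we then consider the set $K$ where the phase approaches its supremum at the final time of the flow. We show that the blow-down of $u$ vanishes on $K$, and from this we derive a contradiction. Both steps use a maximum principle of Omori–Yau type with test functions depending on the gradient. The use of such test functions is inspired by work on the elliptic $\sigma_2$ equation by Guan–Qiu [5] and Shankar–Yuan [12]; see also Li–Wu [7, 8]. No Hessian estimate is used here.

## 2. Algebraic preliminaries

Write $N=k-l$ and $F=\log(\sigma_k/\sigma_l)$. We use the Newton–Maclaurin inequalities and the following standard facts (see [2, 9]).

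- $\Gamma$ is an open convex cone containing the positive definite matrices, and $\sigma_k=0$ on $\partial\Gamma$.
- On $\Gamma$ we have $\sigma_{j-1}(\lambda|i)>0$ for $1\le j\le k$. Here $(\lambda|i)$ is the eigenvalue vector with $\lambda_i$ omitted.
- $e^{F/N}$ is concave and homogeneous of degree one on $\Gamma$.

It follows that
$$F(sA)=F(A)+N\log s,\qquad F(A+B)\ge F(A)\qquad(A\in\Gamma,\ B\in\overline\Gamma,\ s>0).\tag{2.1}$$
Hence $a=DF(A)$ satisfies $\operatorname{tr}(aA)=N$ and lies in the dual cone
$$\Gamma^*=\{b:\operatorname{tr}(bB)\ge0\text{ for all }B\in\overline\Gamma\}.$$
This cone is closed and consists of positive semidefinite matrices. In an eigenbasis of $A$, the matrix $a$ is diagonal with entries $a_i=\partial F/\partial\lambda_i$. Put
$$T=\sum_i a_i,\qquad S=\sum_i a_i\lambda_i^2,\qquad \mu=e^{F/N},\qquad c_0=\frac1{4n^3}.$$

**Lemma 2.1.** *The following hold on $\Gamma$.*

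*(a) All $a_i$ are positive, $a_i\ge c_0T$ whenever $\lambda_i\le0$, and $S\ge c_0\mu$.*

*(b) If $N\le2$, then $S\ge c_0\mu^2T$. If $N=1$, then $\mu T\le n^2$.*

*(c) If $N=2$, then $\lambda_{\max}\ge c_0\mu^2T$, and every index $i$ satisfies*
$$a_i\ge c_0T\qquad\text{or}\qquad\min\{\lambda_i,\ a_i\lambda_i^2\}\ge c_0\mu^2T.$$

*Proof.* Set $\sigma_{-1}=\sigma_{n+1}=0$ and $q_j=\sigma_j/\sigma_{j-1}$ for $1\le j\le k+1$. Newton's inequalities give
$$(j+1)q_{j+1}\le(1-\tfrac1n)\,jq_j\qquad(1\le j\le k).$$
Thus $q_1\ge\dots\ge q_k>0$. Since $\mu^N=q_{l+1}\cdots q_k$, we have $\mu\le q_{l+1}$. The identity $\sum_i\lambda_i^2\partial_i\sigma_j=\sigma_1\sigma_j-(j+1)\sigma_{j+1}$ gives
$$S=(l+1)q_{l+1}-(k+1)q_{k+1}\ge q_{l+1}/n.\tag{2.2}$$

For $1\le j\le k$ let $s_{j,i}=\sigma_{j-1}(\lambda|i)/\sigma_{j-1}>0$. Then $\sum_is_{j,i}\le n$, $s_{1,i}=1$, and
$$s_{j,i}=1-\lambda_is_{j-1,i}/q_{j-1}\qquad(j\ge2).\tag{2.3}$$
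Moreover,
$$\partial_iq_j=s_{j,i}-\frac{\sigma_j\,\sigma_{j-2}(\lambda|i)}{\sigma_{j-1}^2}
=\frac{\sigma_{j-1}(\lambda|i)^2-\sigma_j(\lambda|i)\sigma_{j-2}(\lambda|i)}{\sigma_{j-1}^2}.$$
The first expression is at most $s_{j,i}$. The second is at least $s_{j,i}^2/n$, by Newton's inequality for $(\lambda|i)$. Since $F=\sum_{j=l+1}^k\log q_j$, we obtain
$$a_i\ge\frac1n\sum_{j=l+1}^k\frac{s_{j,i}^2}{q_j},\qquad T\le\frac{n^2}{q_k}.\tag{2.4}$$
So $a_i\ge c_0T$ whenever $s_{k,i}\ge\frac12$. By (2.3), this applies whenever $\lambda_i\le0$. Together with (2.2), this proves (a).

If $N\le2$, then $\mu^2=q_{l+1}q_k$, so $\mu^2T\le n^2q_{l+1}$. Now (b) follows from (2.2) and (2.4).

Let $N=2$. Then $\lambda_{\max}\ge q_1/n\ge q_{k-1}/n$. If $s_{k,i}<\frac12$, then $\lambda_is_{k-1,i}>q_{k-1}/2$ by (2.3). This gives $\lambda_i\ge q_{k-1}/(2n)$ and, by (2.4), $a_i\lambda_i^2\ge q_{k-1}/(4n)$. Since $q_{k-1}\ge\mu^2T/n^2$, (c) follows. ∎

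Below, $|A|$ denotes the Frobenius norm.

**Lemma 2.2.** *Let $k\ge2$. There is $c_*=c_*(n,k)>0$ with the following property. Let $A\in\overline\Gamma$, and let $e$ be a unit eigenvector for its largest eigenvalue. If*
$$b\in\Gamma^*,\qquad\operatorname{tr}b=1,\qquad\det b=0,\qquad e^Tbe\ge c_0/2,$$
*then $\operatorname{tr}(bA)\ge c_*|A|$.*

*Proof.* By compactness, it suffices to rule out $\operatorname{tr}(bA)=0$ with $|A|=1$. Suppose this occurs. Then $A\in\partial\Gamma$, so $\sigma_k(A)=0$. Also $A$ has a negative eigenvalue, since otherwise $\operatorname{tr}(bA)\ge\lambda_{\max}e^Tbe>0$.

We claim that $\sigma_{k-1}(\lambda|i)>0$ for all $i$. If not, then $\sigma_{k-1}(\lambda|i)=\sigma_k(\lambda|i)=0$ for some $i$, which forces $(\lambda|i)$ to have at most $k-2$ nonzero entries. For $k=n$ this is immediate. For $k<n$, the $(n-1-k)$-th derivative of the real-rooted polynomial $\prod_{j\ne i}(z+\lambda_j)$ has a multiple root at $0$. By Rolle's theorem, the polynomial itself then vanishes at $0$ to order at least $n-k+1$.

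Thus $A$ has rank $r\le k-1$. Its $r$ nonzero eigenvalues have $\sigma_1,\dots,\sigma_r\ge0$, so they are all positive. This contradiction proves the claim.

Consequently $D\sigma_k(A)$ is positive definite and $\sigma_{k-1}(A)>0$. By Maclaurin's inequalities, $\sigma_j(A)>0$ for all $j<k$. Hence $\partial\Gamma$ is smooth near $A$, with inner normal $D\sigma_k(A)$. The supporting functional $b$ must be a positive multiple of this normal, contradicting $\det b=0$. ∎

## 3. Growth estimates

Let $u$ be an admissible solution of (1.1). Define
$$\phi=\tfrac12x\cdot Du-u,\qquad v(x,t)=-t\,u(x/\sqrt{-t})\quad(t<0).$$
Then $v_t=\phi(x/\sqrt{-t})=F(D^2v)$. From now on $a,\lambda_i,T,S,\mu$ are evaluated at $D^2v$. Write
$$\Box=\partial_t-a^{ij}\partial_{ij},\qquad|\xi|_a^2=a^{ij}\xi_i\xi_j.$$
In pointwise computations, components are taken in an orthonormal eigenbasis of $D^2v$. By (2.1) and differentiation of the equation,
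$$\Box v=v_t-N,\qquad\Box v_t=0,\qquad\Box|Dv|^2=-2S.\tag{3.1}$$
At $t=-1$ the second identity reads
$$\mathcal L\phi=0,\qquad\mathcal L=a^{ij}\partial_{ij}-\tfrac12x\cdot D.$$

If $\phi$ attains its supremum, it is constant by the strong maximum principle. Then $x\cdot Du_{ij}=2\phi_{ij}=0$, so $D^2u\equiv D^2u(0)$. **It therefore suffices to show that $\phi$ attains its supremum.**

The next two lemmas hold for all $(k,l)$.

**Lemma 3.1.** *For $\rho>0$ and $t_0<t_0+\tau<0$,*
$$v(x_0,t_0+\tau)\le\max_{\overline B_\rho(x_0)}v(\cdot,t_0)+\tau\Big(N\log\frac{\tau}{\rho^2}+C(n)\Big).$$

*Proof.* Let $\beta=-\log(1-|x-x_0|^2/\rho^2)\ge0$, so that $D^2\beta\le4\rho^{-2}e^{2\beta}I$. Put
$$z=2N(t-t_0+\tau)\beta+m(t-t_0),\qquad m=F(I)+N\log(16N\tau/\rho^2)+1.$$
The function $v-z$ attains its maximum on $B_\rho(x_0)\times[t_0,t_0+\tau]$. At a maximum point with $t>t_0$, we would have $D^2v\le16N\tau\rho^{-2}e^{2\beta}I$. By (2.1) this gives
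$$2N\beta+m=z_t\le v_t=F(D^2v)\le2N\beta+m-1,$$
which is impossible. So the maximum occurs at $t=t_0$, and the lemma follows. ∎

**Lemma 3.2.** *There is a constant $C$, depending on $u$, such that $|Du(x)|\le C(1+|x|)$. Consequently*
$$|Dv|\le C(|x|+\sqrt{-t}),\qquad|v|\le C(|x|^2+|t|).$$

*Proof.* By Lemma 3.1, $v$ is bounded above on $\overline B_1\times[-1,0)$. Choose $L$ so that $z:=L-v\ge8N$ there. Set
$$W=|Dv|/z,\qquad\eta=1-|x|^2,\qquad\Theta=(1-t)\log W+2\log\eta.$$
We claim that $\Theta$ is bounded above. If not, maximize it on $B_1\times[-1,t']$ and let $t'\uparrow0$. This gives a sequence of points with $\Theta\to\infty$, $D\Theta=0$ and $\Box\Theta\ge0$. Along this sequence, $W\to\infty$ and $\eta W\to\infty$.

Put $e=Dv/|Dv|$ and $\kappa=|Dv|^2/z=zW^2$. The equation $D\Theta=0$ becomes
$$\lambda_ie_i=-\kappa(e_i+\xi_i),\qquad\xi=\frac{2D\eta}{(1-t)\eta W}\to0.\tag{3.2}$$
Thus eventually $\lambda_{\min}\le-\kappa/2$, and $|e_i|\le|\xi|$ whenever $\lambda_i>0$.

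Let $S_+=\sum_{\lambda_i>0}a_i\lambda_i^2$. Since $\sum a_i\lambda_i>0$, Lemma 2.1(a) gives
$$c_0T|\lambda_{\min}|\le\sum_{\lambda_i>0}a_i\lambda_i\le(TS_+)^{1/2}.$$
Hence $T\lambda_{\min}^2\le CS_+$, and so
$$\kappa^2T+S\le CS_+.\tag{3.3}$$

Using (3.1) and (3.2), we compute
$$\begin{aligned}
|Dv|^2\,\Box\log W&=-S+2\sum a_i\lambda_i^2e_i^2-\kappa^2\sum a_ie_i^2+\kappa\,\Box v\\
&=-\sum a_i\lambda_i^2(1-e_i^2)+\kappa^2\sum a_i\big[(e_i+\xi_i)^2-e_i^2\big]+\kappa\,\Box v\\
&\le-\tfrac12S_++o(1)\kappa^2T+\kappa\,\Box v.
\end{aligned}$$
Also $|Dv|^2\,\Box\log\eta\le6\kappa^2T/(\eta W)^2=o(1)\kappa^2T$. Insert these bounds into
$$0\le\Box\Theta=-\log W+(1-t)\Box\log W+2\Box\log\eta.$$
By (3.3), and since $\log W>0$ and $1<1-t\le2$, we eventually have
$$\log W\le\frac2z\Big(\Box v-\frac{cS}{\kappa}\Big)\tag{3.4}$$
for some $c>0$.

Now $\Box v\le v_t$ and $S\ge c_0e^{v_t/N}$. For $\varepsilon>0$ and all real $s$ we have $s-\varepsilon e^{s/N}\le N\log(N/\varepsilon)$. Therefore
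$$\log W\le\frac{2N}{z}\log(CzW^2)\le\frac12\log W+C,$$
because $z\ge8N$. This contradicts $W\to\infty$ and proves the claim.

It follows that $W=|D\log z|$ is bounded on $\overline B_{1/2}\times[-1,0)$. Since $z(0,t)$ is bounded, both $z$ and $|Dv|$ are bounded on that set. The lemma follows from $Dv(x,t)=\sqrt{-t}\,Du(x/\sqrt{-t})$. ∎

**Lemma 3.3.** *If $N\le2$, then $\mu$ is bounded. Hence $\phi$ is bounded above.*

*Proof.* The function $E=\mu^2=e^{2v_t/N}$ satisfies $\Box E\le-|DE|_a^2/E$. With $\eta=1-|x|^2$, Cauchy's inequality and Lemma 2.1(b) give, on $B_1$,
$$\Box(\eta^2E)\le4E|D\eta|_a^2-E\,a^{ij}(\eta^2)_{ij}\le CET\le C'S.$$
Thus $\Box(\eta^2E+C'|Dv|^2)\le0$ on $B_1\times[-1,0)$. By Lemma 3.2, this function is bounded on the parabolic boundary. So $E$ is bounded on $B_{1/2}\times[-1,0)$, and hence everywhere by self-similarity. ∎

## 4. Proof of Theorem 1

Let $N\le2$. Suppose, for a contradiction, that $M=\sup\phi<\infty$ is not attained. Then
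$$\theta:=M-v_t>0,\qquad\Box\theta=0.$$
The function $v-Mt$ is decreasing in $t$. By Lemma 3.2, $v(\cdot,t)$ therefore converges locally uniformly, as $t\uparrow0$, to a locally Lipschitz function $U$. Self-similarity gives $U(sx)=s^2U(x)$ for $s>0$.

Call a bounded sequence $(x_j,t_j)\in\mathbb R^n\times[-1,0)$ *extremal* if $\theta(x_j,t_j)\to0$. Since $\theta$ is continuous and positive, every extremal sequence has $t_j\to0$. Let
$$K=\{x:\text{some extremal sequence converges to }(x,0)\}.$$
This set is closed. It contains $0$: choose $y_j$ with $\phi(y_j)\to M$, and let $t_j\uparrow0$ so fast that $x_j=\sqrt{-t_j}\,y_j\to0$.

### 4.1. A maximum principle along extremal sequences

**Lemma 4.1.** *Let $B$ be a ball, let $\psi$ be bounded and smooth on $\overline B\times[-1,0)$, and let $\gamma\in\mathbb R$. Suppose that*

- *$\liminf\psi>\gamma$ along some extremal sequence in $B\times[-1,0)$;*
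- *$\limsup\psi\le\gamma$ along every extremal sequence in $\partial B\times[-1,0)$.*

*Then there is an extremal sequence $(x_j,t_j)$ in $\overline B\times[-1,0)$ along which*
$$\Box\psi\ge j\,(1+|D\psi|_a^2).$$

*Proof.* Otherwise there is a $j$ such that $\Box\psi<j(1+|D\psi|_a^2)$ wherever $\theta<1/j$. On that set, the bounded positive function $f=e^{j(\psi-jt)}$ satisfies
$$\Box f=jf\,(\Box\psi-j-j|D\psi|_a^2)<0.$$
For $0<\varepsilon<\min\{1/j,\ \min_{\overline B}\theta(\cdot,-1)\}$, put
$$g=f-\varepsilon^{-1}(\sup f)\,\theta.$$
Then $g\le0$ wherever $\theta\ge\varepsilon$, in particular at $t=-1$. Moreover $\Box g<0$ wherever $g>0$. The maximum principle on $\overline B\times[-1,t']$, for each $t'<0$, gives
$$g\le\sup\{f(x,t):x\in\partial B,\ -1\le t<0,\ \theta(x,t)<\varepsilon\},$$
where an empty supremum is taken to be $0$.

Along the sequence in the first hypothesis, $\liminf g=e^{j\liminf\psi}>e^{j\gamma}$, and this value does not depend on $\varepsilon$. By the second hypothesis, the limit of the right side as $\varepsilon\to0$ is at most $e^{j\gamma}$. This is a contradiction. ∎

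If $N=1$, apply the lemma with $B=B_1$, $\psi=-|x|^2$ and $\gamma=-1$. It gives an extremal sequence with $2T\to\infty$. But $\mu\to e^M$ and $\mu T\le n^2$. This settles $N=1$.

From now on $N=2$, so $k\ge2$. Along extremal sequences, $\mu^2\to e^M$ and $\Box v$ is bounded. Put $c_1=c_0e^M/2$. We will twice obtain an extremal sequence and a function $\psi$ with
$$T\to\infty,\qquad|D\psi|_a^2=o(T).\tag{4.1}$$
In that situation Lemma 2.1 gives $\lambda_{\max}\to\infty$ and, eventually, $S\ge c_1T$. After passing to a subsequence, Lemma 2.1(c) also splits the indices into two fixed sets $\mathcal I$ and $\mathcal J$ such that
$$a_i\ge c_0T\quad(i\in\mathcal I),\qquad\quad\lambda_i\to\infty\ \text{ and }\ \psi_i/\lambda_i\to0\quad(i\in\mathcal J).\tag{4.2}$$
For the last assertion, note that $a_i\lambda_i^2\ge c_1T$ when $i\in\mathcal J$, so $c_1T(\psi_i/\lambda_i)^2\le a_i\psi_i^2=o(T)$.

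### 4.2. The function $U$ vanishes on $K$

Suppose $x_0\in K$ and $U(x_0)\ne0$. Then $x_0\ne0$.

Let $U_\varepsilon$ be the standard mollification of $U$. Since $\overline\Gamma$ is closed and convex, $D^2U_\varepsilon\in\overline\Gamma$. Since $k\ge2$, this implies $|D^2U_\varepsilon|\le\Delta U_\varepsilon$. Letting $\varepsilon\to0$ and using homogeneity, we obtain in the sense of distributions
$$|x|^2\Delta U\ge\pm\,x^ix^jU_{ij}=\pm2U.$$
Hence there are $d>0$ and a ball $B=B_\rho(x_0)$ such that $|D^2U_\varepsilon|\ge d$ on $\overline B$ for all small $\varepsilon$.

Fix $\delta>0$ with $5\delta<c_*d$. Then fix a small $\varepsilon$ with $|U_\varepsilon-U|\le\delta\rho^2/4$ on $\overline B$. The function $U_\varepsilon-U-\delta|x-x_0|^2$ is larger at $x_0$ than anywhere on $\partial B$. So its maximum over $K\cap\overline B$ is attained at some $x_1\in B$. Put
$$A=D^2U_\varepsilon(x_1),\qquad\zeta=U_\varepsilon-\delta|x-x_0|^2-\delta|x-x_1|^2,$$
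and let $e$ be a unit eigenvector for the largest eigenvalue of $A$.

Choose $B'=B_r(x_1)\Subset B$ so small that $D^2\zeta\ge A-5\delta I$ on $\overline{B'}$. By construction,
$$\zeta-U\le(\zeta-U)(x_1)-\delta r^2\qquad\text{on }K\cap\partial B'.$$
Let $P>0$ bound $|Dv|$ on $\overline B\times[-1,0)$, and define
$$\psi=\zeta-v+\frac\nu2\,|Dv+2Pe|^2,\qquad\nu=\frac{\delta r^2}{9P^2}.$$
The last term of $\psi$ lies between $0$ and $\delta r^2/2$. Thus Lemma 4.1 applies on $B'$ with $\gamma=(\zeta-U)(x_1)-\delta r^2/2$.

Since $\Box(Dv)=0$, we have $\Box\psi=-a^{pq}\zeta_{pq}-\Box v-\nu S$. Along the resulting extremal sequence, therefore,
$$j(1+|D\psi|_a^2)+\nu S+\operatorname{tr}(aA)\le5\delta T+C.$$
All terms on the left are nonnegative. Hence (4.1) holds and $S=O(T)$. Pass to a subsequence along which $a/T\to b$ in the fixed Euclidean coordinates. Then
$$b\in\Gamma^*,\qquad\operatorname{tr}b=1,\qquad\operatorname{tr}(bA)\le5\delta.$$
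Since $\lambda_{\max}\to\infty$ and $S=O(T)$, one eigenvalue of $a/T$ tends to zero. So $\det b=0$.

In the eigenbasis of $D^2v$,
$$\psi_i=\zeta_i-v_i+\nu\lambda_i(v_i+2Pe_i).$$
By (4.2), $v_i+2Pe_i\to0$ for $i\in\mathcal J$. Since $|Dv|\le P$, we get $\limsup\sum_{i\in\mathcal J}e_i^2\le\frac14$. Consequently
$$e^Tbe\ge c_0\liminf\sum_{i\in\mathcal I}e_i^2\ge c_0/2.$$
Lemma 2.2 now gives $\operatorname{tr}(bA)\ge c_*d>5\delta$, a contradiction.

Thus $U=0$ on $K$. It follows that **$v\to0$ along every extremal sequence.**

### 4.3. The final contradiction

Let $P$ bound $|Dv|$ on $\overline B_1\times[-1,0)$. Fix
$$\alpha>640/c_1,\qquad\Lambda=80\alpha(1+\alpha P^2)/c_0.$$
Write $s=|Dv|^2$ and define
$$\psi=-|x|^2+\Lambda v^2+\chi(s),\qquad\chi(s)=-\frac1{2(1+\alpha s)}.$$
Then
$$-\tfrac12\le\chi<0,\qquad\chi'=\frac{\alpha}{2(1+\alpha s)^2},\qquad-\chi''=4(1+\alpha s)(\chi')^2.$$

Along an extremal sequence converging to $(0,0)$, we have $\liminf\psi\ge-\frac12$. Along extremal sequences with $|x|=1$, §4.2 gives $\limsup\psi\le-1$. So Lemma 4.1 applies on $B_1$ with $\gamma=-1$.

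We compute
$$\psi_i=-2x_i+2\Lambda vv_i+2\chi'\lambda_iv_i\tag{4.3}$$
and
$$\Box\psi=2T+2\Lambda v\,\Box v-2\Lambda|Dv|_a^2-2\chi'S+4(1+\alpha s)\sum_ia_i(2\chi'\lambda_iv_i)^2.$$
Along the sequence given by Lemma 4.1, $v\to0$. So eventually $|2\Lambda v\,\Box v|\le1$ and $|2x-2\Lambda vDv|\le3$. By (4.3), the last sum is then at most $2|D\psi|_a^2+18T$. Hence
$$j(1+|D\psi|_a^2)+2\Lambda|Dv|_a^2+2\chi'S\le(1+\alpha s)\big(74T+8|D\psi|_a^2\big)+1.$$
Since $s\le P^2$ and $j\to\infty$, (4.1) holds. For large $j$ we therefore have
$$\Lambda|Dv|_a^2+\chi'S\le40(1+\alpha s)T.\tag{4.4}$$

For $i\in\mathcal J$, divide (4.3) by $\lambda_i$ and use (4.2). Since $\chi'$ has a positive lower bound on $[0,P^2]$, we get $v_i\to0$. For the remaining indices, (4.2) and (4.4) give
$$\sum_{i\in\mathcal I}v_i^2\le\frac{40(1+\alpha P^2)}{c_0\Lambda}=\frac1{2\alpha}.$$
Thus $\alpha s\le1$ for large $j$, and so $\chi'\ge\alpha/8$. Now (4.4) gives $\alpha S\le640T$. This contradicts $S\ge c_1T$ and the choice of $\alpha$.

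Hence $\phi$ attains its supremum, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

We may assume $w=Q+\ell$, where $Q$ is a quadratic form and $\ell$ is linear. Put $h=u-w$.

**Step 1: two logarithmic bounds.** Apply Lemma 3.1 with $\rho=(2+|x|)^{-1}$, and use Lemma 3.2 to estimate the maximum over the ball. For each $t_0<0$ this gives
$$v(x,t')\le v(x,t)+C_{t_0}\log(2+|x|)\qquad(t_0\le t\le t'<0).\tag{5.1}$$
Since $h$ is bounded below, $v(x,t')\ge Q(x)+\sqrt{-t'}\,\ell(x)-C|t'|$. Taking $t=-1$ and $t'\uparrow0$ in (5.1), we get
$$u-Q\ge-C\log(2+|x|).\tag{5.2}$$

**Step 2: for every $\tau>0$ there is $C_\tau$ with $\tau\phi\le h+C_\tau$.** We use a time-rescaling comparison familiar from the Kähler–Ricci flow. Put $t_0=-1-\tau$. For $\tau/(1+\tau)<s<1$ and $t\in[t_0,-1]$, let
$$t_s=t_0+(t-t_0)/s\in[t,0),$$
and define
$$z(x,t)=s\,v(x,t_s)+(1-s)w(x)+\big(N\log s-(1-s)\big)(t-t_0).$$
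By (2.1), $z$ is admissible and $z_t<F(D^2z)$.

Apply (5.1) to the pairs of times $(t,t_s)$ and $(t,-1)$. This gives
$$z-v\le C\log(2+|x|)-(1-s)h(x).$$
By (1.2), the right side tends to $-\infty$ as $|x|\to\infty$. Hence $z-v$ attains its maximum on $\mathbb R^n\times[t_0,-1]$.

At a maximum point with $t>t_0$ we would have $z_t\ge v_t=F(D^2v)\ge F(D^2z)$, which is impossible. Thus
$$z-v\le(1-s)\sup_{\mathbb R^n}\big(w-v(\cdot,t_0)\big).$$
The supremum is finite by (5.1) and (1.2), and it does not depend on $s$. Set $t=-1$, divide by $1-s$, and let $s\uparrow1$. We obtain
$$\tau\phi-h-(N+1)\tau\le\sup_{\mathbb R^n}\big(w-v(\cdot,t_0)\big),$$
as required.

**Step 3: penalization.** This step follows the argument of [10]. We have $\mathcal Lu=N-\phi-u$. Since $a\in\Gamma^*$, we also have $\mathcal Lw\ge-Q-\ell/2$. By (5.2) and (1.2),
$$\mathcal Lh\le N-\phi-\tfrac12h-\tfrac12(u-Q)\le C-\phi-\tfrac14h.\tag{5.3}$$

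Let $x_*$ be a minimum point of $h$. By Step 2 with $\tau=2/\varepsilon$, the function $\phi-\varepsilon h$ attains its maximum at some point $x_\varepsilon$. Comparison with $x_*$ gives $\phi(x_\varepsilon)\ge\phi(x_*)$. Since $\mathcal L\phi=0$, we also have $\mathcal Lh(x_\varepsilon)\ge0$.

By (5.3), $h(x_\varepsilon)\le4(C-\phi(x_*))$. So the points $x_\varepsilon$ stay in a fixed compact set. Any limit point as $\varepsilon\to0$ is a global maximum point of $\phi$. Hence $u$ is quadratic. ∎

## 6. Proof of Theorem 3

Take $l=k-2$ and define $F,\mu,\phi,v$ as before. The flow is now
$$v_t=-e^{-F(D^2v)}=-\mu^{-2}<0.$$
Its linearization has coefficient matrix $a=\mu^{-2}DF$. Define $\Box$, $\mathcal L$, $T$ and $S$ using this matrix. Then
$$\Box v=3v_t<0,\qquad\Box v_t=0,\qquad\Box(Dv)=0,\qquad\Box|Dv|^2=-2S.$$
Again it suffices to show that $\phi$ attains its supremum. Multiplying $DF$ by a positive factor preserves the following facts: $a\in\Gamma^*$, $\sum a_i\lambda_i>0$, $S\ge c_0\mu^2T$, and $a_i\ge c_0T$ for $\lambda_i\le0$.

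*Gradient bound.* Since $v_t<0$, the function $v$ is bounded above on $\overline B_1\times[-1,0)$. The proof of Lemma 3.2 is unchanged up to (3.4). That inequality is now an immediate contradiction, because $\Box v<0$. So Lemma 3.2 holds.

*Bound for $\mu$.* The function $E=\mu^2=-1/v_t$ satisfies
$$\Box E=-2|DE|_a^2/E\le-|DE|_a^2/E.$$
The proof of Lemma 3.3 therefore shows that $E$ is bounded. Hence $M=\sup\phi<0$.

*Conclusion.* Suppose $M$ is not attained, and define $\theta$, $U$, $K$ and extremal sequences as in Section 4. Along extremal sequences, $\Box v$ is bounded and the factor $\mu^{-2}$ tends to $|M|>0$. Under (4.1), Lemma 2.1 thus again gives $\lambda_{\max}\to\infty$, $S\ge c_1T$ and (4.2), now with $c_1=c_0/(2|M|)$. Lemma 4.1, §4.2 and §4.3 use no other properties of the equation, so they yield the same contradiction. ∎
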